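\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Xb}{\bar{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
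\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Yan's Formula for the Cassels-Tate Pairing on Genus Two Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be the Jacobian of a genus two curve over a number field $K$, with $J[2]\subset J(K)$. We give a short proof of Yan's formula expressing the Cassels-Tate pairing on $\Sel^2(J)$ as a product of Hilbert symbols. The proof covers the existence of the functions in the formula and the finiteness of the product. It uses no Kummer surfaces, Brauer-Severi varieties, calculations with $2$-cocycles or point counts. It also shows that no prime has to be kept in the product merely because it is small.
\end{abstract}

\section{Introduction}

The Tate-Shafarevich group of a principally polarized abelian variety $A$ over a number field $K$ carries a pairing
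$$\Sh(A)\times\Sh(A)\rightarrow\Q/\Z,$$
due to Cassels \cite{Ca62} and Tate \cite{Ta}. Its pullback to $\Sel^2(A)$ has the image of $A(K)$ in its kernel, so a formula for the pairing can sharpen the rank bound that comes from a $2$-descent. Yan \cite[Theorem 3.3]{Yan} found such a formula for genus two Jacobians with rational two torsion. It is a product of Hilbert symbols involving the values of four functions at local points of a $2$-covering. The purpose of this paper is to prove that theorem more simply.

The model for the formula is Cassels' work on elliptic curves \cite{Ca98}. Fisher, Schaefer and Stoll \cite{FSS} identified his pairing with the Cassels-Tate pairing, by means of the Weil pairing definition, a further covering and a comparison of cup products. In genus two, Fisher and Yan \cite{FY} have a different formula, which allows any Galois action on the two torsion but requires a rational point on a twisted Kummer surface. Shukla \cite{Sh} treats elliptic curves in characteristic $2$, using explicit cocycles in the homogeneous space definition.

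The closest argument to ours is Yan's own. We start from the same definition and evaluate the same Brauer class, but each of the three steps needs less.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Existence of the functions.} In \cite[Proposition 2.5, Lemma 3.1]{Yan}, five $2$-coverings are mapped to Brauer-Severi threefolds, which are then shown to be projective spaces. We read the existence off the exact sequence that already defines the pairing. Both arguments rest on the Hasse principle for the Brauer group.
\item \emph{The formula.} In \cite{Yan}, a $2$-cocycle is calculated, carried from divisors to functions to constants, and recognized as a sum of quaternion algebras. We regard the relation $\dv f=2E$ as a morphism of short exact sequences, from the one defining the Hilbert symbol to the one defining the pairing. The formula is then the naturality of the connecting map.
\item \emph{Finiteness.} In \cite[Section 6]{Yan}, a local point at which the functions take unit values is found using an explicit model in $\pp^{15}$, Lang's theorem, the Hasse-Weil bound, B\'ezout's theorem and Hensel's lemma. This is done in residue characteristic above $500$. We use only that the values have even valuation. That holds at every local point, so no point has to be found and the size of the residue field is irrelevant.
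\end{enumerate}

The individual tools are classical, and our contribution is the shorter route through them. The retraction in Lemma \ref{lem:eval} underlies the elementary obstruction of Colliot-Th\'el\`ene and Sansuc \cite[Section 2.2]{CTS}, and evaluating the pairing at local points is suggested in \cite[Section 3.1]{PS}. Lemma \ref{lem:descent} is well known; see \cite{CM}, and see \cite[Remark 5.4]{Sh} for the same use of it in genus one. The description of the Hilbert symbol by a connecting map is taken from \cite[Chapter XIV]{Se}. The parity argument is familiar from proofs of the weak Mordell-Weil theorem. Yan's geometric constructions also lead to an algorithm for finding the functions, which we do not attempt to replace.

Section \ref{sec:prelim} recalls the definitions and proves two general lemmas. Section \ref{sec:formula} constructs the functions, and then states and proves the formula. Section \ref{sec:primes} gives a finite set of places outside which all the symbols are trivial.

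\section{Preliminary Results}\label{sec:prelim}

\subsection{The set-up}\label{sec:setup}

For a field $k$, write $G_k=\operatorname{Gal}(\bar k/k)$ and $\Br(k)=H^2(G_k,\bar k^*)$. Let $K$ be a number field. For every place $v$ we fix an embedding $\Kb\subset\Kb_v$, and a subscript $v$ on a cohomology class denotes its localization. From class field theory we use the injectivity of $\inv_v:\Br(K_v)\to\Q/\Z$ and the Albert-Brauer-Hasse-Noether theorem, which says that $\Br(K)\to\prod_v\Br(K_v)$ is injective \cite[Theorem 8.1.17]{NSW}.

Let $\mathcal C$ be a genus two curve over $K$ whose Jacobian $J$ satisfies $J[2]\subset J(K)$. The nonzero points of $J[2]$ correspond to the pairs of distinct Weierstrass points. Hence $G_K$ preserves each such pair, and so fixes each Weierstrass point. The theta divisor $\Theta$, the image of $\mathcal C$ in $J$ with a Weierstrass point as base point, is therefore $K$-rational. Write $\tau_x$ for translation by $x\in J(\Kb)$. The principal polarization is the $G_K$-equivariant homomorphism
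$$\lambda:J(\Kb)\to\Pic^0(J_{\Kb}),\qquad x\mapsto[\tau_x^*\Theta-\Theta].$$
In particular,
\begin{equation}\label{eq:square}
[\tau_x^*(2\Theta)]=[2\Theta]+\lambda(2x).
\end{equation}

Fix $\epsilon\in\Sel^2(J)$ and let $(X,[2]\circ\phi)$ be the corresponding $2$-covering. Thus $X$ is a smooth projective variety over $K$, and $\phi$ is an isomorphism from $\Xb=X_{\Kb}$ to $J_{\Kb}$ with
\begin{equation}\label{eq:twist}
\phi^\sigma=\tau_{\epsilon_\sigma}\circ\phi\qquad(\sigma\in G_K),
\end{equation}
where $\sigma\mapsto\epsilon_\sigma\in J[2]$ represents $\epsilon$. The variety $X$ is the principal homogeneous space given by the image of $\epsilon$ in $\Sh(J)$. So each $X(K_v)$ is nonempty, and hence Zariski dense by the implicit function theorem. Translations act trivially on $\Pic^0$, so $\phi^*:\Pic^0(J_{\Kb})\to\Pic^0(\Xb)$ is $G_K$-equivariant. This is the canonical identification of the two groups.

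\subsection{The Hilbert symbol}\label{sec:hilbert}

Let $k$ be $K$ or $K_v$, and let $m\in k^*$. Define $\chi_m\in H^1(G_k,\Z/2\Z)$ by $\sigma(\sqrt m)=(-1)^{\chi_m(\sigma)}\sqrt m$. Let $\beta_m\in H^2(G_k,\Z)$ be its image under the connecting map of
$$0\to\Z\xrightarrow{\,2\,}\Z\to\Z/2\Z\to0.$$
If $x$ is an invariant element of a $G_k$-module $M$, then $x\cup\beta_m\in H^2(G_k,M)$ denotes the image of $\beta_m$ under the homomorphism $\Z\to M$ with $1\mapsto x$. This construction commutes with homomorphisms of modules and with localization.

For $x\in k^*$, the class $x\cup\beta_m\in\Br(k)$ is killed by $2$, and it vanishes exactly when $x$ is a norm from $k(\sqrt m)$ \cite[Chapter XIV, Section 1]{Se}. We identify $\frac12\Z/\Z$ with $\{\pm1\}$ throughout. The Hilbert symbol of $x,m\in K_v^*$ is then
\begin{equation}\label{eq:hilbert}
(x,m)_v=\inv_v(x\cup\beta_m).
\end{equation}

\subsection{Definition of the Cassels-Tate pairing}\label{sec:def}

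We recall the homogeneous space definition from \cite[Section 3.1]{PS}. Let $\Prin(\Xb)$ be the group of principal divisors on $\Xb$, and $\Div^0(\Xb)$ the group of divisors algebraically equivalent to zero. There are exact sequences
\begin{gather}
0\to\Kb^*\to\Kb(X)^*\xrightarrow{\dv}\Prin(\Xb)\to0,\label{eq:seq1}\\
0\to\Prin(\Xb)\to\Div^0(\Xb)\to\Pic^0(\Xb)\to0.\label{eq:seq2}
\end{gather}
Given $\eta\in\Sel^2(J)$, let $\xi\in H^1(G_K,\Pic^0(\Xb))$ be its image under $\phi^*\circ\lambda$. The connecting map $\partial$ of \eqref{eq:seq2} gives a class $\partial\xi\in H^2(G_K,\Prin(\Xb))$. Choose a lift $\alpha\in H^2(G_K,\Kb(X)^*)$ of $\partial\xi$. Since $\xi_v=0$, the class $\alpha_v\in H^2(G_{K_v},\Kb_v(X)^*)$ comes from some $c_v\in\Br(K_v)$. The pairing is defined by
$$\langle\epsilon,\eta\rangle_{CT}=\sum_v\inv_v(c_v),$$
and any lift $\alpha$ may be used.

\subsection{Local points and rational divisors}

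\begin{lemma}\label{lem:eval}
Let $P_v\in X(K_v)$. There is a $G_{K_v}$-equivariant homomorphism $s_v:\Kb_v(X)^*\to\Kb_v^*$ such that $s_v(g)=g(P_v)$ whenever $g$ is regular and nonzero at $P_v$. In particular, the map induced by $s_v$ on $H^2$ is a left inverse of $\Br(K_v)\to H^2(G_{K_v},\Kb_v(X)^*)$.
\end{lemma}

\begin{proof}
Choose local parameters at $P_v$ that are defined over $K_v$. If $g\ne0$ is regular at $P_v$, expand it as a power series in these parameters, and let $s_v(g)$ be its first nonzero coefficient in the lexicographic order on monomials. This is multiplicative and equivariant, and so extends to quotients of such functions. The last assertion holds because $s_v$ is the identity on constants.
\end{proof}

\begin{lemma}\label{lem:descent}
Every $G_K$-invariant class in $\Pic(\Xb)$ contains a $K$-rational divisor. Every $K$-rational divisor in $\Prin(\Xb)$ is the divisor of a function in $K(X)^*$.
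\end{lemma}

\begin{proof}
Hilbert's Theorem 90 gives $H^1(G_K,\Kb^*)=H^1(G_K,\Kb(X)^*)=0$. The long exact sequence of \eqref{eq:seq1} therefore yields the second assertion, together with
$$H^1(G_K,\Prin(\Xb))\cong\ker\big(\Br(K)\to H^2(G_K,\Kb(X)^*)\big).$$
An element of this kernel is trivial at every place by Lemma \ref{lem:eval}, so it is zero by the Albert-Brauer-Hasse-Noether theorem. Thus $H^1(G_K,\Prin(\Xb))=0$, and $\Div(\Xb)^{G_K}\to\Pic(\Xb)^{G_K}$ is surjective.
\end{proof}

\section{The Formula for the Cassels-Tate Pairing}\label{sec:formula}

Let $P,Q,R,S$ be a basis of $J[2]$ for which the Weil pairing satisfies $e_2(P,Q)=e_2(R,S)=-1$ and is trivial on all other unordered pairs of basis elements. An element $\eta\in H^1(G_K,J[2])$ is a continuous homomorphism $G_K\to J[2]$. Pairing it with $P,Q,R,S$ gives four quadratic characters $\chi_a,\chi_b,\chi_c,\chi_d$, and we call $(a,b,c,d)\in(K^*/(K^*)^2)^4$ the \emph{coordinates} of $\eta$. We use the same letters for representatives in $K^*$. By the choice of basis,
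\begin{equation}\label{eq:eta}
\eta=\chi_bP+\chi_aQ+\chi_dR+\chi_cS.
\end{equation}

The next lemma provides the functions that appear in the formula.

\begin{lemma}\label{lem:functions}
Let $T\in J[2]$, and choose $T_1\in J(\Kb)$ with $2T_1=T$.
\begin{enumerate}[label=(\roman*)]
\item There are $K$-rational divisors $D\sim\phi^*(2\Theta)$ and $D_T\sim\phi^*\tau_{T_1}^*(2\Theta)$ on $X$.
\item For any such divisors, $[D_T-D]=\phi^*\lambda(T)$, and there is $f_T\in K(X)^*$ with $\dv f_T=2D_T-2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=[\phi^*(2\Theta)]$. By \eqref{eq:square} and \eqref{eq:twist},
$$h^\sigma=h+\phi^*\lambda(2\epsilon_\sigma)=h\quad(\sigma\in G_K),\qquad[\phi^*\tau_{T_1}^*(2\Theta)]=h+\phi^*\lambda(T).$$
The class $\phi^*\lambda(T)$ is $G_K$-invariant and killed by $2$, because $T$ is. Both parts now follow from Lemma \ref{lem:descent}.
\end{proof}

\begin{theorem}[Yan]\label{thm:main}
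Let $J$ be the Jacobian of a genus two curve over a number field $K$, with $J[2]\subset J(K)$, and let $\epsilon,\eta\in\Sel^2(J)$. Let $X$ be the $2$-covering corresponding to $\epsilon$, and let $(a,b,c,d)$ be the coordinates of $\eta$ for a basis $P,Q,R,S$ as above. Take any functions $f_P,f_Q,f_R,f_S$ as in Lemma \ref{lem:functions}, and for each place $v$ take any $P_v\in X(K_v)$ away from their zeros and poles. Then
$$\langle\epsilon,\eta\rangle_{CT}=\prod_v\,(f_P(P_v),b)_v\,(f_Q(P_v),a)_v\,(f_R(P_v),d)_v\,(f_S(P_v),c)_v.$$
\end{theorem}

\begin{proof}
Put $(m_P,m_Q,m_R,m_S)=(b,a,d,c)$, and let $T$ run over $P,Q,R,S$. Lemma \ref{lem:functions} says that, for each $T$, the following is a commutative diagram of $G_K$-modules:
$$\begin{tikzcd}[row sep=large]
0\arrow[r]&\Z\arrow[r,"2"]\arrow[d,"{1\,\mapsto\,\dv f_T}"]&\Z\arrow[r]\arrow[d,"{1\,\mapsto\,D_T-D}"]&\Z/2\Z\arrow[r]\arrow[d,"{1\,\mapsto\,\phi^*\lambda(T)}"]&0\\
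0\arrow[r]&\Prin(\Xb)\arrow[r]&\Div^0(\Xb)\arrow[r]&\Pic^0(\Xb)\arrow[r]&0.
\end{tikzcd}$$
By \eqref{eq:eta}, the class $\xi$ of Section \ref{sec:def} is the sum of the images of the $\chi_{m_T}$ under the right-hand vertical maps. Connecting maps are natural, so $\partial\xi=\sum_T(\dv f_T)\cup\beta_{m_T}$. We may therefore take
$$\alpha=\sum_Tf_T\cup\beta_{m_T}.$$
Lemma \ref{lem:eval} now gives
$$c_v=(s_v)_*(\alpha_v)=\sum_Tf_T(P_v)\cup\beta_{m_T}.$$
By \eqref{eq:hilbert}, the invariant of $c_v$ is $\prod_T(f_T(P_v),m_T)_v$. Combining these over all places $v$ proves the formula.
\end{proof}

\begin{remark}
The factor at $v$ is the term at $v$ of the sum defining the pairing, so almost all factors equal $1$. Section \ref{sec:primes} proves this independently, for each of the four symbols separately.
\end{remark}

\begin{remark}
The argument is not special to genus two. Let $A$ be any abelian variety over $K$, and let $X$ represent any element of $\Sh(A)$. Suppose that $\xi\in\Sh(A^\vee)$ is represented by $\sum_i\chi_{m_i}t_i$ with $t_i\in A^\vee(K)[2]$. The proof of Lemma \ref{lem:descent} gives $K$-rational divisors $E_i$ on $X$ of class $t_i$, and functions $f_i\in K(X)^*$ with $\dv f_i=2E_i$. The proof of Theorem \ref{thm:main} then shows that $X$ and $\xi$ pair to $\prod_v\prod_i(f_i(P_v),m_i)_v$.
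\end{remark}

\section{Bounding the Set of Places}\label{sec:primes}

We keep the notation of Theorem \ref{thm:main}. Fix any embedding $X\subset\pp^N_K$. For $T=P,Q,R,S$, write $f_T=F_T/H_T$, where $F_T$ and $H_T$ are forms of equal degree with coefficients in the ring of integers $\OO_K$. Let $\XX$ be the closure of $X$ in $\pp^N_{\OO_K}$. It is an integral scheme, flat and projective over $\OO_K$. Its fibre $\XX_v$ at a finite place $v$ is the reduction of $X$ at $v$.

\begin{proposition}\label{prop:finite}
All but finitely many places $v$ satisfy the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $v$ is finite and does not divide $2$, and $a,b,c,d$ have even valuation at $v$;
\item $\XX_v$ is smooth;
\item none of the forms $F_T,H_T$ vanishes identically on a component of $\XX_v$.
\end{enumerate}
At such a place, all four Hilbert symbols in Theorem \ref{thm:main} equal $1$, for every choice of $P_v$.
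\end{proposition}

\begin{proof}
Clearly (i) holds for almost all $v$. The locus where $\XX\to\Spec\OO_K$ is not smooth is closed and misses $X$, so its image is finite by properness. This deals with (ii). The zero locus of each $F_T$ or $H_T$ is a proper closed subset of $\XX$, so it contains only finitely many prime divisors. The components of the fibres $\XX_v$ are prime divisors, so this deals with (iii).

Suppose that $v$ satisfies the three conditions. Let $B$ be the local ring of $\XX$ at the reduction of $P_v$, so that evaluation at $P_v$ maps $B$ to the valuation ring of $K_v$. By (ii), $B$ is regular, and hence a unique factorization domain. Its height one primes come from prime divisors of $X$ and from components of $\XX_v$. The order of $f_T$ is even along the former because $\dv f_T=2(D_T-D)$, and zero along the latter by (iii). Hence
$$f_T=ug^2\qquad\text{with }u\in B^*,\ g\in K(X)^*.$$
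Since $f_T$ and $u$ are regular and nonzero at $P_v$, so is $g$, and $\ord_v f_T(P_v)=2\ord_v g(P_v)$. Together with (i), this shows that both arguments of each symbol are units up to squares. In odd residue characteristic such a symbol equals $1$.
\end{proof}

\begin{remark}
In \cite[Section 6]{Yan}, $N=15$, the forms are linear, and conditions (i)--(iii) are secured by setting aside an explicit finite set of places. The places above primes less than $500$ are then set aside as well, so that the point count succeeds. Proposition \ref{prop:finite} shows that this second step is unnecessary.
\end{remark}

\end{document}
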